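\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MRF}{\ensuremath{\mathrm{M\Phi RF}}}
\newcommand{\cc}[1]{\textsf{#1}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\wloop}[2]{\textbf{while}\quad #1\quad\textbf{do}\quad #2\quad\textbf{end}}
\newenvironment{myproof}{\noindent{\it Proof.}}{\qed\medskip}

\title{The Complexity of Constant Runtime and Multiphase Ranking for Linear Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A loop has constant runtime if one number bounds the length of all its runs. For linear loops
\[ \wloop{\varphi}{x \gets Ax+b} \]
this property is known to be decidable over $\RR$ and $\QQ$ if the eigenvalues of $A$ are real, and over $\ZZ$ if they lie in $\{-1,0,1\}$. We remove both restrictions: the problem is in \cc{PTIME} over $\RR$ and $\QQ$, and $\Pi_2^p$-complete over $\ZZ$. It stays decidable for non-deterministic loops given by linear constraints, where it is \cc{coNP}-complete over $\RR$ and $\QQ$, and \cc{PSPACE}-complete over $\ZZ$. The same method settles the open problem whether the existence of a multiphase-linear ranking function of arbitrary depth is decidable for such loops. This problem is \cc{coNP}-complete over all three domains.
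\end{abstract}

\section{Introduction}\label{sec:intro}

We study how hard it is to decide whether the number of iterations of a linear single-path loop has a bound that does not depend on the input.

\begin{example}[Leading Example]\label{ex:leading}
The update matrix of the loop
\[ \wloop{2x+1\ge0 \,\land\, z-y\ge0}{(x,y,z)\gets(2x-y+1,\;x+2y,\;3z)} \]
has the eigenvalues $3$ and $2\pm\mathrm{i}$. We will see that its runtime is constant over $\ZZ$, but not over $\RR$ or $\QQ$.
\end{example}

Frohn, Giesl, Giesl, and Lommen \cite{FGGL} proved that constant runtime is decidable over $\RR$ and $\QQ$ for \emph{affine} loops, i.e., loops with an update $x\gets Ax+b$, provided that $A$ has only real eigenvalues. Over $\ZZ$, they treat the eigenvalues $-1$, $0$, and $1$. They leave arbitrary eigenvalues open in both settings.

One of their motivations concerns \emph{constraint loops}, where any conjunction of linear inequations may relate a state to its successor. Whether such a loop has a \emph{multiphase-linear ranking function} (\MRF) of a given depth is decidable \cite{BG17}. Without a bound on the depth, decidability has remained open \cite{BG17,BDG19,FGGL}.

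\paragraph{Contributions:}
We decide both problems for all constraint loops and obtain the following classification. All entries other than \cc{PTIME} are completeness results.
\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{over $\RR$ or $\QQ$} & \multicolumn{2}{c}{over $\ZZ$}\\
 & \ affine\ & \ constraint\ & \ affine\ & \ constraint\ \\ \hline
constant runtime & \cc{PTIME} & \cc{coNP} & $\Pi_2^p$ & \cc{PSPACE}\\
existence of an \MRF\ & \cc{PTIME} & \cc{coNP} & \cc{coNP} & \cc{coNP}
\end{tabular}
\end{center}
Moreover, a constant runtime is at most exponential in the size of the loop. Over $\RR$ and $\QQ$, the same holds for the least depth of an \MRF. Both bounds are optimal up to the polynomial in the exponent.

Instead of closed forms, we use Farkas multipliers for the unrolled loop and regard them as vectors of polynomials. The inequations that can get a non-zero multiplier form the \emph{core} of the loop. Sect.~\ref{sec:prelim} fixes the notation. Sect.~\ref{sec:real} computes the core, using a quantitative form of a positivity theorem of Einsiedler, Mouat, and Tuncel \cite{EMT}, and solves the problem over $\RR$ and $\QQ$. Sect.~\ref{sec:int} treats $\ZZ$, Sect.~\ref{sec:mrf} treats \MRF s, and Sect.~\ref{sec:lower} proves the lower bounds. Related work is discussed in Sect.~\ref{sec:related}.

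\section{Preliminaries}\label{sec:prelim}

A \emph{constraint loop} with $d\ge1$ variables is a system of $m$ inequations
\begin{equation}\label{loop}\tag{\textsc{Loop}}
 Bx+Cx'+c\;\sim\;0,
\end{equation}
where $B,C\in\ZZ^{m\times d}$, $c\in\ZZ^m$, and each row has its own relation ${\sim}\in\{>,\ge\}$. Rational coefficients are scaled to integers. We identify the inequations with $[m]=\{1,\dots,m\}$. The loop is \emph{affine} if it consists of inequations in $x$ (the guard) and the equations $x'=Ax+b$, each written as two opposite weak inequations. For affine loops over $\ZZ$, both $A$ and $b$ are integral, as in \cite{FGGL}.

The \emph{slacks} of a sequence $x_0,\dots,x_N$ are the vectors $s_n=Bx_n+Cx_{n+1}+c$ for $0\le n<N$. The sequence is a \emph{run of length $N$} if $s_n\sim0$ for all these $n$. The loop has \emph{constant runtime} over $\RR$, $\QQ$, or $\ZZ$ if for some $N$ it has no run of length $N$ over that domain. A rational system of weak and strict linear inequations is solvable over $\RR$ iff it is solvable over $\QQ$. So these two domains need not be distinguished.

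An object is \emph{small} if its bit size is polynomial in that of the input, where polynomials are written densely. A number is \emph{exponential} if it is at most $2^p$ for a fixed polynomial $p$ in the input size. Inequalities between vectors are meant entrywise. For a real polynomial $f$, we obtain $\hat f$ by replacing all coefficients by their absolute values, and we put $\|f\|=\hat f(1)$. For a row vector $\lambda\in\RR[X]^m$, we write $\lambda_n\in\RR^m$ for its coefficient of $X^n$. Its \emph{support} is the set of its non-zero entries.

We use the theorems of Farkas, Motzkin, and Gordan, and the usual facts on basic solutions of linear programs \cite{Schrijver}. They hold over every ordered field. Gordan's theorem says that for a matrix $T$, either $\alpha T>0$ for some $\alpha$, or $Tw=0$ for some $w\ge0$ with $w\neq0$, but not both.

\section{Loops over $\RR$ and $\QQ$}\label{sec:real}

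We first restate constant runtime as a property of the core (Sect.~\ref{sec:cert}). The multipliers come from a module with generators of low degree (Sect.~\ref{sec:gen}). Whether it contains a vector with non-negative coefficients can be tested by evaluating these generators at positive numbers (Sect.~\ref{sec:glue}). This leads to a procedure that eliminates all inequations outside the core (Sect.~\ref{sec:elim}).

\subsection{From Constant Runtime to Certificates}\label{sec:cert}

The \emph{pencil} of \eqref{loop} is the matrix $P=B+XC$. For $\lambda\in\RR[X]^m$ of degree less than $N$ and any sequence $x_0,\dots,x_N$, we have
\begin{equation}\label{sum}\tag{\textsc{Sum}}
 \sum_{n<N}\lambda_ns_n\;=\;\sum_{n\le N}(\lambda P)_n\,x_n+\lambda(1)\,c.
\end{equation}

\begin{definition}[Certificates and Core]
Let $M=\{\lambda\in\RR[X]^m\mid\lambda P=0\}$. A \emph{certificate} is an element of $M$ whose coefficients are all non-negative. The \emph{core} $I^*\subseteq[m]$ is the union of the supports of all certificates.
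\end{definition}

The core depends only on $P$. It contains every pair of opposite inequations, as their sum vanishes.

Over $\RR$, we can \emph{homogenize} the loop: we add a variable $h$ with $h>0$ and $h'=h$, and replace $c$ by $hc$. This preserves the lengths of runs (divide a run by $h$), and affine loops stay affine. So for the runtime over $\RR$, we may assume $c=0$.

\begin{lemma}[Constant Runtime via the Core]\label{lem:motzkin}
Let $c=0$. There is no run of length $N$ over $\RR$ iff some certificate of degree less than $N$ has a strict inequation in its support. So the runtime is constant iff $I^*$ contains a strict inequation.
\end{lemma}
\begin{myproof}
Apply Motzkin's theorem to the $mN$ inequations $s_n\sim0$. By \eqref{sum}, their combination with the multipliers $\lambda_n$ vanishes identically iff $\lambda P=0$.
\end{myproof}

\subsection{Generators of Low Degree}\label{sec:gen}

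For $I\subseteq[m]$, let $M_I$ consist of the elements of $M$ whose support lies in $I$. The next lemma is a form of Kronecker's bound on the minimal indices of a pencil.

\begin{lemma}[Generators]\label{lem:gen}
Every $\lambda\in M_I$ of degree $k\ge d$ has the form $\sum_{j=0}^{k-d}X^j\nu^{(j)}$ with $\nu^{(j)}\in M_I$ of degree at most $d$.
\end{lemma}
\begin{myproof}
All vectors of length $m$ in this proof have their support in $I$. Let $U_{-1}=\{0\}$. For $k\ge0$, let $U_k\subseteq\RR^d$ be the space of all $v$ such that $\mu P=X^{k+1}v$ for some $\mu$ of degree at most $k$. Comparing coefficients gives $U_k=\{yC\mid yB\in U_{k-1}\}$. So the $U_k$ increase until two consecutive ones agree, and then they stay constant. Hence $U_k=U_{d-1}$ for all $k\ge d-1$.

If $\lambda\in M_I$ has degree $k>d$, then $\lambda_kC=0$ and $-\lambda_kB\in U_{k-1}=U_{d-1}$. Choose $\mu$ of degree less than $d$ with $\mu P=-X^d\lambda_kB$. Then $\nu=\mu+X^d\lambda_k$ is in $M_I$, and $\lambda-X^{k-d}\nu$ has a smaller degree than $\lambda$. The claim follows by induction.
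\end{myproof}

Linear algebra yields, in polynomial time, an integral basis of the vector space $\{\nu\in M_I\mid\deg\nu\le d\}$. Let $K_I$ be the matrix with these rows, restricted to the columns in $I$. (If the space is trivial, $K_I$ is a zero row.) By Lemma~\ref{lem:gen}, its rows generate $M_I$ over $\RR[X]$.

\subsection{From Positive Values to Non-Negative Coefficients}\label{sec:glue}

We start with a classical observation of Poincar\'e \cite{Poincare}, together with a degree bound.

\begin{lemma}[Non-Negative Multiples]\label{lem:poincare}
Let $f\neq0$ have degree at most $E$, and let $\eta>0$ with $f(t)\ge\eta\hat f(t)$ for all $t>0$. Then there is a polynomial $g$ with $g(0)=1$ and $\deg g\le2E^2/\eta$ such that $g$ and $gf$ have non-negative coefficients.
\end{lemma}
\begin{myproof}
Let $\zeta=te^{\mathrm{i}\theta}$ be a root of $f$ with $t>0$ and $0\le\theta\le\pi$. Then $\eta\hat f(t)\le|f(t)-f(\zeta)|\le E\theta\hat f(t)$, so $\theta\ge\eta/E$. If $\theta<\pi/2$, let $n=\lceil\pi/(2\theta)\rceil$ and
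\[ g_\zeta=\frac{X^n-\zeta^n}{X-\zeta}\cdot\frac{X^n-\bar\zeta^n}{X-\bar\zeta}. \]
The coefficients of $g_\zeta$ are sums of numbers $t^{j+l}\cos((j-l)\theta)$ with $0\le j,l<n$, so they are positive. Moreover,
\[ g_\zeta\cdot(X-\zeta)(X-\bar\zeta)=X^{2n}-2t^n\cos(n\theta)X^n+t^{2n} \]
has non-negative coefficients, since $\pi/2\le n\theta<\pi$. All other monic irreducible real factors of $f$ have non-negative coefficients already, and the leading coefficient of $f$ is positive. So we can take for $g$ the product of the $g_\zeta/g_\zeta(0)$, with multiplicities. It has at most $E/2$ factors, each of degree at most $\pi E/\eta$.
\end{myproof}

The qualitative part of the next lemma is essentially the univariate case of \cite{EMT}. We also need a degree bound and, for Sect.~\ref{sec:mrf}, control over the constant term.

\begin{lemma}[Gluing]\label{lem:glue}
Let $K$ be a matrix over $\ZZ[X]$ with $p$ rows such that for every $r>0$ there is an $\alpha\in\RR^p$ with $\alpha K(r)>0$. Let $u^0\in\ZZ[X]^p$ satisfy $(u^0K)(t)\ge0$ for all sufficiently small $t>0$. Then there is a $u\in\RR[X]^p$ with $u(0)=u^0(0)$ such that all entries of $uK$ are non-zero and have non-negative coefficients. Its degree is exponential in the size of $K$ and $u^0$.
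\end{lemma}
\begin{myproof}
We may assume that $K$ has at least one column.

\emph{Step 1: Finitely many local solutions.}
For each $r>0$, the system $\alpha K(r)\ge1$ has a basic solution. By Cramer's rule, it is a positive multiple of $v(r)$, where the entries of $v\in\ZZ[X]^p$ are $0$ or signed determinants formed from entries of $K$ and ones. Thus there is a set $F$ of exponentially many small vectors such that for every $r>0$, some $v\in F$ has $(vK)(r)>0$. As $F$ is finite, some $v\in F$ has this property for all sufficiently small $r$. We replace $u^0$ by $u^0+Xv$ and add it to $F$. Now $u^0K$ is strictly positive just right of $0$, and $u^0(0)$ is unchanged.

\emph{Step 2: A uniform margin.}
Let $D$ bound the degrees of all $v$ and $vK$ with $v\in F$, and let $H\ge1$ bound $\|f\|$ for all entries $f$ of these $vK$. Let $\mathcal{R}$ consist of $1/(4H)$ and the non-zero complex roots of all these $f\neq0$. By Cauchy's bound, the roots have moduli in $[1/(2H),2H]$. Distinct roots of an integer polynomial have a distance whose inverse is exponential in the size of the polynomial \cite{Mahler}. Applying this to products of two entries, we get a $\sigma\le1/(4H)$ such that $1/\sigma$ is exponential and distinct elements of $\mathcal{R}$ have distance at least $\sigma$.

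Let $z_1=1/(4H)<z_2<\dots<z_k$ be the positive elements of $\mathcal{R}$. Choose $v^j\in F$ with $(v^jK)(z_j)>0$, where $v^1=u^0$. The midpoints $r_j=(z_j+z_{j+1})/2$ cut $(0,\infty)$ into relatively closed intervals $J_1,\dots,J_k$ with $z_j\in J_j$.

Call $j$ \emph{good} for $t>0$ if $t$ has distance at most $\sigma/4$ from $J_j$. In this case, let $f$ be an entry of $v^jK$. It has no root between $t$ and $z_j$, so $f(t)>0$. Each non-zero root $\zeta$ of $f$ satisfies $|t-\zeta|\ge\sigma/4$. (For non-real $\zeta$, use $|\zeta-\bar\zeta|\ge\sigma$.) Hence
\[ \frac{|t-\zeta|}{t+|\zeta|}\ge\frac{|t-\zeta|}{|t-\zeta|+4H}\ge\frac{\sigma}{17H}. \]
Multiplying over the roots of $f$ gives
\begin{equation}\label{margin}
 f(t)\ge\varepsilon\hat f(t),\qquad\text{where }\varepsilon=(\sigma/(17H))^D.
\end{equation}

\emph{Step 3: Gluing.}
For an integer $q>D$, put
\[ \omega_j=\prod_{l<j}(X/r_l)^q\qquad\text{and}\qquad\tilde u=\sum_{j=1}^k\omega_jv^j. \]
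Then $\tilde u(0)=u^0(0)$. Fix a column of $K$. Let $f_j$ be the corresponding entry of $v^jK$, and let $f=\sum_j\omega_jf_j$. Fix $t\in J_a$, and let $j$ not be good for $t$. Let $r$ be the endpoint of $J_j$ that is closest to $t$, and let $\delta=|\ln(t/r)|$. As $1/(4H)\le r\le2H$, we have $\delta\ge\sigma/(16H)$ and $\max(t,1/t)\le4He^\delta$. The definition of the weights gives $\omega_j(t)\le e^{-q\delta}\omega_a(t)$. Since $f_a$ is a non-zero integer polynomial, $\hat f_j(t)\le H\max(t,1/t)^D\hat f_a(t)$. So for a suitable exponential $q$,
\[ \omega_j(t)\hat f_j(t)\;\le\;H(4H)^De^{-(q-D)\delta}\,\omega_a(t)\hat f_a(t)\;\le\;\frac{\varepsilon}{4k}\,\omega_a(t)\hat f_a(t). \]
Let $\Sigma>0$ be the sum of $\omega_j(t)\hat f_j(t)$ over the good $j$, which include $a$. With \eqref{margin}, we get $f(t)\ge\frac34\varepsilon\Sigma$ and $\hat f(t)\le\frac54\Sigma$. Hence $f\neq0$ and $f(t)\ge\frac\varepsilon2\hat f(t)$ for all $t>0$.

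Now Lemma~\ref{lem:poincare} yields a multiplier $g$ of exponential degree for each column. We obtain $u$ by multiplying $\tilde u$ by all of them.
\end{myproof}

\subsection{Eliminating Inequations}\label{sec:elim}

An \emph{obstruction} for $I\subseteq[m]$ is a pair of $r>0$ and $w\in\RR^I$ with
\[ w\ge0,\qquad w\neq0,\qquad K_I(r)\,w=0. \]

\begin{lemma}[Obstructions]\label{lem:obstr}
Let $I\supseteq I^*$.
\begin{enumerate}
\item[(a)] If $(r,w)$ is an obstruction for $I$, then the support of $w$ is disjoint from $I^*$. In particular, $I^*$ has no obstruction.
\item[(b)] If $I$ has no obstruction, then $I=I^*$, and some certificate of exponential degree has the support $I^*$.
\end{enumerate}
\end{lemma}
\begin{myproof}
(a) Every certificate $\lambda$ lies in $M_I$, so $\lambda(r)w=0$. But $\lambda(r)$ is non-negative, and it is positive on the support of $\lambda$. (b) By Gordan's theorem, Lemma~\ref{lem:glue} applies to $K_I$ and $u^0=0$.
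\end{myproof}

So we can compute the core as follows. We start with $I=[m]$, and as long as $I$ has an obstruction $(r,w)$, we remove the support of $w$ from $I$. After at most $m$ rounds, $I=I^*$.

\begin{lemma}[Cost of the Elimination]\label{lem:cost}
\begin{enumerate}
\item[(a)] There is a non-deterministic polynomial-time algorithm all of whose outputs are supersets of $I^*$, and one of whose outputs is $I^*$. In particular, $I^*$ is computable in polynomial space.
\item[(b)] For affine loops, $I^*$ is computable in polynomial time.
\end{enumerate}
\end{lemma}
\begin{myproof}
(a) Given an obstruction $(r,w)$, keep $r$ and choose $w$ with an inclusion-minimal support $J$. Then the columns $J$ of $K_I(r)$ have a one-dimensional kernel, since otherwise we could shrink the support by adding a kernel vector. So $w$ is proportional to the vector of signed maximal minors of $|J|-1$ independent rows of these columns. Hence we may assume $w=\mathbf{w}(r)$ for a small vector $\mathbf{w}$ over $\ZZ[X]$ with support $J$.

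In each round, the algorithm either outputs $I$ or guesses $\mathbf{w}$. It then checks that some $r>0$ satisfies $K_I(r)\mathbf{w}(r)=0$ and makes all entries of $\mathbf{w}(r)$ in $J$ positive. Systems of sign conditions on univariate integer polynomials are decidable in polynomial time \cite[Chap.~10]{BPR}. If the check succeeds, it removes $J$ from $I$.

(b) The update equations belong to $I^*$. So they stay in $I$, and every obstruction $(r,w)$ vanishes on them. They contribute the rows of $X\mathrm{Id}-A$ to $P$, up to scaling. Let $\chi$ be the characteristic polynomial of $A$, and let $i\in I$ be a guard inequation. Since
\[ \chi B_i=B_i\,\mathrm{adj}(X\mathrm{Id}-A)\,(X\mathrm{Id}-A), \]
some element of $M_I$ has the entry $\chi$ at $i$ and the entry $0$ at all other guard inequations. Thus $\chi(r)w_i=0$. As $w\neq0$, it follows that $r$ is an eigenvalue of $A$.

For each of the at most $d$ positive eigenvalues $r$, finding $w$ is a linear program over the field $\QQ(r)$. Linear programs with real algebraic coefficients can be solved in time polynomial in their size and the degree of a number field that contains the coefficients \cite{Beling}. Here, this degree is at most $d$.
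\end{myproof}

\begin{example}[Core, Example~\ref{ex:leading} cont.]\label{ex:core}
After homogenization, the guard is $2x+h\ge0$, $z-y\ge0$, $h>0$. Let $\chi_0=X^2-4X+5$. On these three columns, $M$ is generated by the rows of
\[ \begin{pmatrix}\chi_0&0&0\\(X-3)(2-X)\;&\;2(X-3)\;&\;X-3\\0&0&X-1\end{pmatrix}. \]
The obstruction $r=3$, $w=(0,1,0)$ removes $z-y\ge0$. This leaves the generators $(\chi_0,0)$ and $(0,X-1)$, so $r=1$ removes $h>0$. As $\chi_0$ has no positive root, $2x+h\ge0$ is in the core. The core contains no strict inequation, so the runtime over $\RR$ is not constant.
\end{example}

By Lemmas~\ref{lem:motzkin} and~\ref{lem:cost}, the runtime of a homogenized loop is not constant iff some output of the elimination contains no strict inequation. Otherwise, the certificate from Lemma~\ref{lem:obstr}(b) bounds the runtime. This proves our first theorem.

\begin{theorem}[Constant Runtime over $\RR$ and $\QQ$]\label{thm:real}
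Constant runtime over $\RR$ or $\QQ$ is in \cc{coNP} for constraint loops, and in \cc{PTIME} for affine loops with arbitrary eigenvalues. If the runtime is constant, then it is exponential in the size of the loop.
\end{theorem}

\section{Loops over $\ZZ$}\label{sec:int}

Over $\ZZ$, we replace each $t>0$ by $t-1\ge0$, and we do not homogenize. We show that only the core matters and that its slacks are bounded. Then a finite graph describes the possible sequences of slacks.

\subsection{Bounded Slacks}

\begin{lemma}[Restriction to the Core]\label{lem:restrict}
Deleting the inequations outside $I^*$ does not change the lengths of the runs over $\ZZ$.
\end{lemma}
\begin{myproof}
Fix $N$, $i\notin I^*$, and $n<N$. No certificate has $i$ in its support. So by Farkas' lemma, there is a sequence $v_0,\dots,v_N$ with $Bv_k+Cv_{k+1}\ge0$ for all $k<N$, where row $i$ is positive for $k=n$. It can be chosen integral. Take any integer sequence of this length that satisfies the core. Adding a large multiple of the sum of all these sequences $v$ turns it into a run of the whole loop.
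\end{myproof}

So from now on we assume $I^*=[m]\neq\emptyset$. (An empty core allows runs of every length.) There is no obstruction with $r=1$. Hence linear programming yields, in polynomial time, an integral $\nu\in M$ with $\deg\nu\le d$ and $\nu(1)\ge1$. Let $\|\nu\|$ be the sum of the norms of its entries, and let
\[ S=2\,|\nu(1)c|\,(8d\|\nu\|+1)+2. \]

\begin{lemma}[Bounded Slacks]\label{lem:slack}
There is an exponential number $W$ such that every run of length $N$ satisfies $s_n\le S$ for all $W\le n<N-W$.
\end{lemma}
\begin{myproof}
By Lemma~\ref{lem:obstr}(b), there is a certificate $\mu$ of exponential degree at most $E$ with $\mu(1)\ge1$. These conditions form a linear program of exponential size. So we may take $\mu$ integral with exponentially many bits. Applying \eqref{sum} to the shifts $X^j\mu$ shows $s_n\le S_0:=|\mu(1)c|$ for $E\le n<N-E$.

To improve this doubly exponential bound, let $\rho^{-1}=1+1/(4d\|\nu\|)$. Then $\|\nu\|(\rho^{-d}-1)\le\frac12$ and $\sum_{j\in\ZZ}\rho^{|j|}=8d\|\nu\|+1$. Choose an exponential $V\ge d$ with $2d\|\nu\|\rho^{V-d}S_0\le1$, and let $W=E+V+d$. Fix a position in $[W,N-W)$ and renumber the run so that this position is $0$.

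By \eqref{sum}, we have $\sum_{k=0}^d\nu_ks_{j+k}=\nu(1)c$ for $|j|\le V$. We add these equations with the weights $\rho^{|j|}$. For $d-V\le n\le V$, the resulting coefficient vector of $s_n$ is
\[ \sum_{k=0}^d\rho^{|n-k|}\nu_k\;\ge\;\rho^{|n|}\bigl(\nu(1)-\|\nu\|(\rho^{-d}-1)\bigr)\;\ge\;\rho^{|n|}/2. \]
The other $2d$ positions contribute at most $2d\|\nu\|\rho^{V-d}S_0\le1$ in absolute value. As all slacks are non-negative, $s_0/2\le|\nu(1)c|(8d\|\nu\|+1)+1$.
\end{myproof}

\subsection{Integrality Is a Finite-State Condition}

We call a sequence $s$ of vectors from $\ZZ^m$ \emph{solvable} over a ring on a finite interval if the equations $Bx_n+Cx_{n+1}+c=s_n$, with $n$ from that interval, have a solution over the ring. The point of the next lemma is that one modulus works for intervals of all lengths.

\begin{lemma}[One Modulus Suffices]\label{lem:mod}
One can compute in polynomial time an integer $\Delta\ge1$ with the following property. Let $(s_n)_{n\in\ZZ}$ be solvable over $\QQ$ on all intervals with $d+1$ elements, and solvable modulo $\Delta$ on all finite intervals. Then it is solvable over $\ZZ$ on all finite intervals.
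\end{lemma}
\begin{myproof}
We first compute a basis of the $\QQ[X]$-module generated by the rows of $P$. The spaces
\[ Y_j=\{\lambda P\mid\lambda\in\QQ[X]^m,\ \deg\lambda\le j,\ \deg\lambda P\le1\} \]
increase and have dimension at most $2d$. So $Y:=Y_j=Y_{j+1}$ for some $j\le2d$. If $Y^0$ is the space of constant vectors in $Y$, then $XY^0\subseteq Y$. Take a basis of $Y^0$, and add vectors from $Y$ that form a basis of $Y/(Y^0+XY^0)$. Together they generate the module, since $Y$ contains the rows of $P$. Their leading coefficient vectors are linearly independent: if $y\in Y$ has the coefficient $y_1\in Y^0$ at $X$, then $y-Xy_1\in Y^0$, so $y\in Y^0+XY^0$. Hence they form a basis. After scaling, they are the rows of $UP$ for a matrix $U$ over $\ZZ[X]$, and all this takes polynomial time.

Let $\delta$ be a non-zero maximal minor of $UP$ (with $\delta=1$ if $P=0$). Let $\Delta$ be the absolute value of its leading coefficient. We claim:
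\begin{equation}\label{torsion}
 \text{if $\lambda\in\QQ[X]^m$ and $\lambda P$ is integral, then $\Delta\lambda P=\lambda'P$ for some $\lambda'\in\ZZ[X]^m$.}
\end{equation}
Indeed, write $\lambda P=yUP$ with $y$ over $\QQ[X]$. By Cramer's rule, $\delta y$ is integral. By Gauss' lemma, so is $\Delta y$, because the content of $\delta$ divides $\Delta$. Take $\lambda'=\Delta yU$.

Now let $\langle\lambda\rangle=\sum_n\lambda_n(s_n-c)$. By shifting, it suffices to consider an interval $[0,N)$. A rational system $Tx=t$ has an integral solution iff $yt\in\ZZ$ for every rational $y$ with integral $yT$ \cite[Cor.~4.1a]{Schrijver}. So we must show $\langle\lambda\rangle\in\ZZ$ for $\lambda$ as in \eqref{torsion}.

By Lemma~\ref{lem:gen} and solvability over $\QQ$, the map $\langle\cdot\rangle$ vanishes on $M$. As $\Delta\lambda-\lambda'\in M$, we get $\Delta\langle\lambda\rangle=\langle\lambda'\rangle$. Let $x$ be a solution modulo $\Delta$ on $[0,\deg\lambda']$. Then
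\[ \langle\lambda'\rangle\equiv\sum_n(\lambda'P)_nx_n=\Delta\sum_n(\lambda P)_nx_n\equiv0\pmod\Delta, \]
and thus $\langle\lambda\rangle\in\ZZ$.
\end{myproof}

\subsection{Deciding Constant Runtime}

Let $\mathcal{G}$ be the following graph. Its vertices are the tuples $(s_0,\dots,s_d,\xi)$ where $s_j\in\{0,\dots,S\}^m$, the sequence $s_0,\dots,s_d$ is solvable over $\QQ$, and $\xi\in(\ZZ/\Delta\ZZ)^d$. There is an edge from $(s_0,\dots,s_d,\xi)$ to $(s_1,\dots,s_{d+1},\xi')$ if $B\xi+C\xi'+c\equiv s_0\pmod\Delta$.

By Lemma~\ref{lem:slack}, an integer run of length $2W+|\mathcal{G}|+d+1$ yields a walk with more than $|\mathcal{G}|$ vertices, and hence a cycle. Conversely, a cycle yields a periodic sequence $s\ge0$ to which Lemma~\ref{lem:mod} applies. So there are integer runs of every length. Thus \emph{the runtime is constant iff $\mathcal{G}$ is acyclic}, and then it is exponential.

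\begin{example}[Integers, Example~\ref{ex:core} finished]
Only the guard inequation $2x+1\ge0$ is in the core. Its slack satisfies the recurrence given by $\chi_0$, and thus the one given by its multiple $X^8+14X^4+625$ from Lemma~\ref{lem:poincare}. So in a run of length $9$, this slack is initially $0$. This is impossible modulo $2$. Hence the runtime over $\ZZ$ is constant.
\end{example}

\begin{theorem}[Constant Runtime over $\ZZ$]\label{thm:int}
Constant runtime over $\ZZ$ is in \cc{PSPACE} for constraint loops, and in $\Pi_2^p$ for affine loops with arbitrary eigenvalues. If the runtime is constant, then it is exponential in the size of the loop.
\end{theorem}
\begin{myproof}
The core is computable in polynomial space. The vertices of $\mathcal{G}$ are small, and vertices and edges can be recognized in polynomial time. So Savitch's theorem gives the first claim.

For affine loops, the core is computable in polynomial time and is again an affine loop. The slacks along any orbit of the update satisfy the recurrence of order $d+1$ with the monic integral characteristic polynomial $\psi=(X-1)\chi$. The runtime is not constant iff there are $s_0,\dots,s_d\in\{0,\dots,S\}^m$ such that
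\begin{enumerate}
\item[(i)] $s_0,\dots,s_d$ is solvable over $\ZZ$, and
\item[(ii)] its continuation by the recurrence never leaves $\{0,\dots,S\}^m$.
\end{enumerate}
Indeed, a cycle of $\mathcal{G}$ provides such vectors, and conversely (i) and (ii) provide an infinite run.

Condition (i) is in \cc{PTIME} \cite[Chap.~5]{Schrijver}. If (ii) fails, then by the pigeonhole principle it first fails for some $n\le(S+1)^{m(d+1)}+d+1$. The entries of this $s_n$ have absolute values at most $\|\psi\|S$. So (ii) holds iff for all $n$ in this range, the residue of $s_n$ modulo $(\|\psi\|+1)S+1$ lies in $\{0,\dots,S\}^m$. Each residue is computable in polynomial time by repeated squaring. Thus (ii) is in \cc{coNP}, and non-constant runtime is in $\Sigma_2^p$.
\end{myproof}

\section{Multiphase-Linear Ranking Functions}\label{sec:mrf}

In this section, all inequations are weak, as in \cite{BG17}. So the transitions $(x,x')$ form a polyhedron $Q$, which we may assume to be non-empty. A tuple $f_1,\dots,f_k$ of linear polynomials is an \emph{\MRF\ of depth $k$} for a set of transitions if each of its transitions has an index $i$ with $f_i(x)\ge0$, $f_j(x)\le0$ for $j<i$, and $f_j(x)-f_j(x')\ge1$ for $j\le i$. The tuple is a \emph{nested ranking function} \cite{LH15} if all transitions satisfy
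\begin{equation}\label{nested}\tag{\textsc{Nested}}
 f_i(x)-f_i(x')+f_{i-1}(x)\ge1\quad(1\le i\le k)\qquad\text{and}\qquad f_k(x)\ge0,
\end{equation}
where $f_0=0$. We use two results of Ben-Amram and Genaim \cite{BG17}. First, a polyhedron has an \MRF\ of depth at most $k$ iff it has a nested ranking function of depth at most $k$. Second, the integer points of $Q$ have an \MRF\ iff their convex hull has one.

\subsection{From Ranking Functions to Certificates}

Let $\tilde P=P(1+X)=(B+C)+XC$. In this subsection and the next, certificates, the core, $M_I$, and $K_I$ refer to $\tilde P$. If the loop is affine, then $\tilde P$ is the pencil of an affine loop with the matrix $A-\mathrm{Id}$. The following lemma is the dual form of the criterion of Ben-Amram, Dom\'enech, and Genaim \cite{BDG19}.

\begin{lemma}[\MRF s via Certificates]\label{lem:mrf}
For $k\ge1$, $Q$ has a nested ranking function of depth $k$ iff there is a certificate $\lambda$ with $\deg\lambda\le k$ and $\lambda(0)c<0$.
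\end{lemma}
\begin{myproof}
With $y=x'-x$, the loop reads $(B+C)x+Cy+c\ge0$. Let $f_n=a_nx+\beta_n$ and $a_0=a_{k+1}=0$. Then \eqref{nested} says that
\begin{equation}\label{nested2}
 a_nx-a_{n+1}y+\gamma_n\ge0\qquad(0\le n\le k)
\end{equation}
holds on $Q$. Here $\gamma_0=-1$, while $\gamma_1,\dots,\gamma_k$ can be chosen freely via the $\beta_n$. By Farkas' lemma, \eqref{nested2} holds iff there are $\lambda_n\ge0$ with $\lambda_n(B+C)=a_n$, $\lambda_nC=-a_{n+1}$, and $\lambda_nc\le\gamma_n$. Eliminating the $a_n$ and the free $\gamma_n$ leaves $\lambda\tilde P=0$ and $\lambda_0c\le-1$.
\end{myproof}

\begin{corollary}[Constant Runtime Implies an \MRF]\label{cor:const}
If the runtime over $\RR$ is constant, then $Q$ has an \MRF.
\end{corollary}
\begin{myproof}
By Farkas' lemma and \eqref{sum}, there is a $\mu$ with non-negative coefficients, $\mu P=0$, and $\mu(1)c<0$. Apply Lemma~\ref{lem:mrf} to $\lambda=\mu(1+X)$.
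\end{myproof}

\subsection{Deciding Existence over $\RR$ and $\QQ$}

Let $\FF$ be the field $\QQ(X)$, where $f>0$ means that $f(t)>0$ for all sufficiently small $t>0$. For $I\subseteq[m]$, consider the following linear program over $\FF$, where $\lambda\in\FF^m$ has its support in $I$:
\begin{equation}\label{lp}\tag{\textsc{Local}}
 \val_I=\min\{\lambda c\mid\lambda\ge0,\ \lambda\tilde P=0,\ \text{the entries of $\lambda$ sum to at most }1\}.
\end{equation}
Its feasible points are bounded, so they have no poles at $0$. We say that $I$ \emph{passes} if $\val_I(0)<0$. Supersets of a passing set pass as well.

This test takes polynomial time, by the usual argument for asymptotic linear programs \cite{Jeroslow}. Write \eqref{lp} in standard form. Compute an exponential $H$ with $\|f\|\le H$ for all minors $f$ of its data matrix, including the right-hand side and the objective. Then each $f(1/(2H))$ has the sign of $f$ in $\FF$. Primal and dual feasibility of a basis depend only on these signs. So an optimal basis for $X=1/(2H)$ is optimal over $\FF$, and Cramer's rule yields $\val_I$.

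\begin{lemma}[A Local Test Suffices]\label{lem:local}
$Q$ has an \MRF\ iff the core $I^*$ passes. In this case, it has one of exponential depth.
\end{lemma}
\begin{myproof}
If a certificate as in Lemma~\ref{lem:mrf} exists, then a rational one does. After multiplication by a small positive rational, it is feasible for \eqref{lp} with $I=I^*$. So $I^*$ passes.

Conversely, let $I^*$ pass. An optimal basic solution has the form $\kappa/\delta$ with small $\kappa\in\ZZ[X]^m$ and $\delta\in\ZZ[X]$. Since it has no pole at $0$, we may assume $\delta(0)>0$. Then $\kappa\in M_{I^*}$, $\kappa(0)c<0$, and $\kappa(t)\ge0$ for small $t>0$. By Lemma~\ref{lem:gen} and linear algebra, a positive multiple of $\kappa$ equals $u^0K_{I^*}$ for a small integral $u^0$. As $I^*$ has no obstruction, Lemma~\ref{lem:glue} applies. It yields a certificate $uK_{I^*}$ of exponential degree whose constant term is a positive multiple of $\kappa(0)$. Now use Lemma~\ref{lem:mrf}.
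\end{myproof}

So $Q$ has no \MRF\ iff some output of the algorithm from Lemma~\ref{lem:cost}(a) does not pass. With Lemma~\ref{lem:cost}(b), we obtain the following theorem.

\begin{theorem}[\MRF s over $\RR$ and $\QQ$]\label{thm:mrf}
The existence of an \MRF\ over $\RR$ or $\QQ$ is in \cc{coNP} for constraint loops, and in \cc{PTIME} for affine loops. If there is an \MRF, then there is one whose depth is exponential in the size of the loop.
\end{theorem}

\subsection{Deciding Existence over $\ZZ$}

Decidability over $\ZZ$ follows by computing the integer hull of $Q$. This hull may have exponential size, but we will only need a few of its generators.

If the hull is not empty, then it is the sum of the convex hull of small integer points of $Q$ and the cone of small integer solutions of $Bx+Cx'\ge0$ \cite[Thm.~17.1]{Schrijver}. We write each such generator $(x,x')$ as $g=(x,y,\tau)$ with $y=x'-x$, where $\tau=1$ for points and $\tau=0$ for directions. For $u=(a,\beta)\in\RR[X]^d\times\RR[X]$, let
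\[ \ell_g(u)=a\,(Xx-y)+\beta\tau. \]
We call $u$ a \emph{solution} for a finite set $\Gamma$ of generators if $\beta(0)<0$ and all $\ell_g(u)$ with $g\in\Gamma$ have non-negative coefficients. If there is a solution, then there is a rational one. A set without solutions contains a point, because otherwise $(0,-1)$ is a solution. If $\Gamma$ contains a point, then the polyhedron generated by $\Gamma$ has an \MRF\ iff $\Gamma$ has a solution. To see this, evaluate \eqref{nested2} on the generators, with $a=\sum_na_{n+1}X^n$ and $\beta=\sum_n\gamma_nX^n$.

\begin{lemma}[Few Generators Suffice]\label{lem:helly}
If $\Gamma$ has no solution, then some subset with at most $(d+2)^2$ elements has no solution.
\end{lemma}
\begin{myproof}
We build $\Gamma'\subseteq\Gamma$, starting from $\emptyset$. Throughout, every solution for $\Gamma'$ lies in the module $\mathcal{N}=\{u\mid\ell_g(u)=0\text{ for all }g\in\Gamma'\}$. Let $\Gamma^+$ consist of those $g\in\Gamma$ for which $\ell_g$ is not identically $0$ on $\mathcal{N}$.

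Suppose that for some $r>0$, no $u\in\mathcal{N}$ has $\ell_g(u)(r)>0$ for all $g\in\Gamma^+$. These values depend linearly on $u(r)\in\RR^{d+1}$. By the theorems of Gordan and Carath\'eodory, a positive combination of at most $d+2$ of them vanishes on $\mathcal{N}$. We add the corresponding $g$ to $\Gamma'$. A solution $u$ for the new set has $\ell_g(u)(r)=0$, and hence $\ell_g(u)=0$, for these $g$. So the invariant is preserved, and the rank of $\mathcal{N}$ drops. After at most $d+1$ rounds, no such $r$ is left.

Now minimize $\beta$ over all $u$ in the $\FF$-span of the rational points of $\mathcal{N}$ that have entries in $[-1,1]$ and satisfy $\ell_g(u)\ge0$ for all $g\in\Gamma$. Assume that the minimum is negative at $X=0$. Clearing denominators gives an integral $u\in\mathcal{N}$ with $\beta(0)<0$ such that all $\ell_g(u)$ are non-negative just right of $0$. Apply Lemma~\ref{lem:glue} to the matrix of the values of the $\ell_g$, $g\in\Gamma^+$, on an integral basis of $\mathcal{N}$. This yields a solution for $\Gamma$, a contradiction.

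So the minimum vanishes at $X=0$. As the program has dimension at most $d+1$, the minimum stays the same if we keep only $d+1$ suitable constraints $\ell_g(u)\ge0$. Let $\Gamma''$ be $\Gamma'$ together with these $g$. A rational solution for $\Gamma''$ lies in $\mathcal{N}$. After scaling, it would be feasible for the reduced program with $\beta(0)<0$. So $\Gamma''$ has no solution, and $|\Gamma''|\le(d+1)(d+3)$.
\end{myproof}

\begin{theorem}[\MRF s over $\ZZ$]\label{thm:mrfint}
The existence of an \MRF\ over $\ZZ$ is in \cc{coNP}.
\end{theorem}
\begin{myproof}
To refute existence, guess at most $(d+2)^2$ small integer points of $Q$ and integer solutions of $Bx+Cx'\ge0$, including at least one point. They generate a subset $Q'$ of the integer hull. By Lemma~\ref{lem:helly}, the hull has no \MRF\ iff some such $Q'$ has none.

We describe $Q'$ by a constraint loop in which the coefficients of the generators are additional variables with unconstrained primed copies. By \eqref{nested}, a nested ranking function cannot depend on these variables. So this loop has an \MRF\ iff $Q'$ has one, and Theorem~\ref{thm:mrf} provides the remaining test in \cc{NP}.
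\end{myproof}

\section{Lower Bounds}\label{sec:lower}

\begin{example}[Exponential Runtime and Depth]
The loop with the guard $1\le x\le2^j$ and the update $x\gets x+1$ has runtime $2^j$. For the depth, we vary an example from \cite{BG17}. Let $\varepsilon=2^{-j}$ and consider
\[ \wloop{1\le y\le x\le2y}{(x,y)\gets(2x,\;(2+\varepsilon)y)}. \]
Its runtime is constant, since $x/y$ shrinks by a fixed factor. So it has an \MRF. The vectors $v_n=(2,(1+\varepsilon)^n)$ satisfy $(B+C)v_0+Cv_1+c\ge0$, and $(B+C)v_n+Cv_{n+1}\ge0$ for $1\le n\le2^{j-1}$. Hence every certificate for $\tilde P$ of degree at most $2^{j-1}$ has $\lambda(0)c\ge0$. By Lemma~\ref{lem:mrf}, every \MRF\ has a depth greater than $2^{j-1}$.
\end{example}

\begin{theorem}[Hardness]\label{thm:hard}
\begin{enumerate}
\item[(a)] For constraint loops, constant runtime and the existence of an \MRF\ are \cc{coNP}-hard over $\RR$, $\QQ$, and $\ZZ$.
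\item[(b)] For affine loops over $\ZZ$, the existence of an \MRF\ is \cc{coNP}-hard, and constant runtime is $\Pi_2^p$-hard.
\item[(c)] For constraint loops over $\ZZ$, constant runtime is \cc{PSPACE}-hard.
\end{enumerate}
\end{theorem}
\begin{myproof}
(a) We adapt a construction of Matsui \cite{Matsui}. Take a system of linear inequations in $y_1,\dots,y_k$. Deciding whether it has a $0/1$-solution is \cc{NP}-hard. Add variables $y_{ij}$ for $i<j$. Let $\Pi$ be the polytope of all $y$ with entries in $[0,1]$ that satisfy the system and $y_{ij}\ge y_i+y_j-1$. Put
\[ p=2+\sum_j3^jy_j,\qquad q=4+4\sum_j3^jy_j+\sum_j9^jy_j+2\sum_{i<j}3^{i+j}y_{ij}. \]
With $h_j=y_j(1-y_j)$, we have $y_{ij}-y_iy_j\ge-\min\{y_iy_j,(1-y_i)(1-y_j)\}\ge-h_j$ on $\Pi$. Therefore,
\[ q-p^2\;\ge\;\sum_j3^jh_j\Bigl(3^j-2\sum_{1\le i<j}3^i\Bigr)\;=\;\sum_j3^{j+1}h_j. \]
So if there is no $0/1$-solution, then $q>p^2$ on $\Pi$. In contrast, a $0/1$-solution with $y_{ij}=y_iy_j$ has $q=p^2$.

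Consider the following loop with the variables $z$ and $w$. Its constraints are linear after multiplying out:
\[ z\ge1,\qquad w/z\in\Pi,\qquad z'=z\cdot p(w/z),\qquad z'\cdot p(w'/z')\ge z\cdot q(w/z). \]
A $0/1$-solution $y$ yields the infinite integer run $(z_n,w_n)=p(y)^n(1,y)$. Then the runtime is not constant, and there is no \MRF. If there is no $0/1$-solution, then by compactness $q/p\ge p+\delta$ on $\Pi$ for some $\delta>0$. So $p(w/z)$ grows by at least $\delta$ in each step, while it is bounded on $\Pi$. Hence the runtime over $\RR$ is constant, and Corollary~\ref{cor:const} yields an \MRF.

(b) A loop with the update $x\gets x$ has an \MRF\ over $\ZZ$ iff its guard has no integer solution. This proves the first claim.

For the second, we use prime cycles as in \cite{BP02}. Deciding $\exists\alpha\,\forall\beta.\,\neg\Phi$ for a 3-CNF $\Phi$ is $\Sigma_2^p$-hard \cite{Stockmeyer}. Each $\alpha_j$ becomes a program variable with the guard $0\le\alpha_j\le1$, and it is never changed. A \emph{register} is a tuple of variables that the update rotates by one position. Each $\beta_j$ gets a register whose length is the $j$-th prime $p_j$. The guard requires its entries to be non-negative with sum $1$, and its first entry is the current value of $\beta_j$. Each clause gets a register whose length is the product of the $p_j$ for its at most three variables $\beta_j$. The guard requires the first entry of this register to be at least the value of each literal of the clause. Finally, the first entries of the clause registers must sum to less than the number of clauses.

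By the Chinese remainder theorem, a run of length $\prod_jp_j$ passes through all assignments to $\beta$, and in each step some clause is false. Conversely, let $\alpha$ satisfy $\forall\beta.\,\neg\Phi$. The truth value of a clause is periodic, and the length of its register is a period. Filling the registers with these truth values yields an infinite run. So the runtime is not constant iff the formula is true.

(c) Take a deterministic polynomial-space machine and an input on which it halts in fewer than $2^T$ steps, with $T$ polynomial. A state consists of a configuration and a $T$-bit counter. From an accepting configuration, we move to the initial configuration and reset the counter to $0$. Otherwise, we execute one step and increment the counter, where an overflow leaves no successor. This partial map has a cycle iff the input is accepted.

The map and its domain are computed by a small circuit of \textsc{nand} gates. We use one $0/1$-variable for each state bit and each gate. A gate $g$ with the inputs $a,b$ is expressed by $g\ge1-a$, $g\ge1-b$, and $g\le2-a-b$. We require the state to be in the domain and equate the primed state bits with the outputs. As there are finitely many states, the runtime is not constant iff the map has a cycle.
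\end{myproof}

\section{Related Work}\label{sec:related}

The closest work is \cite{FGGL}. It bounds the number of real roots of closed forms, samples finitely many iterations, and applies Fourier-Motzkin elimination. Theorems~\ref{thm:real} and~\ref{thm:int} subsume its decidability results for rational coefficients. They also cover the extension sketched there, to eigenvalues that have a real power. Example~\ref{ex:leading} lies outside both classes.

Termination of affine loops is decidable over $\RR$ \cite{Tiwari}, $\QQ$ \cite{Braverman}, and $\ZZ$ \cite{HOW}. Very recently, Karimov, Ouaknine, and Worrell \cite{KOW} proved decidability of termination for constraint loops over $\RR$. They single out the constraints that are tight on certain runs and delete the others, which resembles our use of the core. Their result is about infinite runs, whereas we ask for arbitrarily long finite ones. The difference matters most over $\ZZ$, where termination of constraint loops is tied to Collatz-type questions \cite{Carelli}, but finite runs are governed by a single modulus (Lemma~\ref{lem:mod}). The reduction for Theorem~\ref{thm:hard}(a) also shows that termination of constraint loops over $\RR$ is \cc{coNP}-hard.

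Einsiedler, Mouat, and Tuncel \cite{EMT} characterized the modules over multivariate polynomial rings that contain a positive element. Dong \cite{Dong} used this to decide whether a module contains a non-zero element with non-negative coefficients, and applied it to termination under commuting updates. So the link between loops and positive elements of modules is due to that work. Together with Lemma~\ref{lem:motzkin}, Dong's procedure would already give the decidability part of Theorem~\ref{thm:real}, but not its complexity or runtime bounds.

For \MRF s, Ben-Amram and Genaim \cite{BG17} solved the problem for a given depth and asked for a computable bound on the depth. The procedure of \cite{BDG19} finds an \MRF\ whenever there is one, but may diverge otherwise. Theorems~\ref{thm:mrf} and~\ref{thm:mrfint} settle the general problem. The reduction in \cite{BDG19} leads to a constant runtime problem with initial conditions. We avoid solving that problem in general: the initial condition only restricts the constant term of a certificate, and Lemma~\ref{lem:glue} preserves this term.

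\section{Conclusion}

Constant runtime and the existence of multiphase-linear ranking functions are decidable for all linear constraint loops over $\RR$, $\QQ$, and $\ZZ$, with the complexities listed in Sect.~\ref{sec:intro}. For affine loops over $\RR$ and $\QQ$, both problems can be solved in polynomial time, whatever the eigenvalues. We have not implemented these procedures. Our results also do not cover arbitrary initial conditions. Already for a single initial state and the guard $gx\ge0$, the runtime is constant iff the linear recurrence sequence $gA^nx$ has a negative term. So such an extension would decide the Positivity Problem.

\end{document}
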